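\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{prop}{\sc Proposition}[section]
\newtheorem{cor}{\sc Corollary}[section]
\newtheorem{eje}{\sc Example}[section]
\newtheorem{remark}{\sc Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The multiple Markov theorem for weak Chebyshev systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{26C10, 33C47, 41A50}

\begin{abstract}
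Markov's theorem on the monotonicity of zeros is proved for the type II
multiple orthogonal polynomials of every system whose collocation determinant
has constant sign. That determinant takes the place of the weight, and no
smoothness is required. The result contains the theorem of Castillo and
Gordillo-N\'u\~nez on Angelesco sets, and their tail condition for common
deformations is shown to hold for all AT systems. For AT systems the
determinantal condition is also necessary, if the conclusion is to hold for
every underlying measure. For Nikishin systems we treat arbitrary monotone
deformations of the first generator at every multi-index and, at the standard
multi-indices, of all the generators; the direction of motion alternates from
one generator to the next.
\end{abstract}
\maketitle

\section{Introduction}

In 1886, A. Markov \cite{M86} found a rule that predicts, from the weight
$\omega(x;t)$ alone, how the zeros of an orthogonal polynomial respond to a
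change in the parameter $t$ (see \cite[Theorem 6.12.1]{S75} and
\cite[Theorem 7.1.1]{I05}):
\begin{quote}
\emph{If $\partial\log\omega(x;t)/\partial t$ increases with $x$, then, under
mild regularity assumptions, every zero increases with $t$.}
\end{quote}
The rule also has a form without a parameter \cite[Theorem 6.12.2]{S75}:
multiplying the weight by a positive increasing function moves all the zeros
to the right.

Ismail \cite[Problem 24.1.5]{I05} asked for a version of this rule for
multiple orthogonal polynomials on the real line (MOPRL). Given measures
$\mathrm{d}\nu_k=\omega_k\dd\mu$ and a multi-index $(n_1,\ldots,n_m)$ with
positive entries and sum $n$, the type II MOPRL is the monic polynomial $P_n$
of degree $n$ that is orthogonal in the measure $\mu$ to the $n$ functions
\begin{align}\label{eq:mop}
x^l\omega_k(x),\quad 0\le l<n_k,\quad 1\le k\le m.
\end{align}
Particular families were treated through their explicit representations in
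\cite{D17,MM24,MMP}, and general interlacing theorems were obtained in
\cite{KV1,KV2}.

The most general answer known to us is that of Castillo and Gordillo-N\'u\~nez
\cite{CG}. When the measures live on disjoint intervals, that is, on an
Angelesco set, they prove that it suffices to impose Markov's condition on
each weight \cite[Theorem 3.2]{CG}. For weights sharing one interval, they
show by examples that this is false, and that the zeros can also move against
a deformation of the second generator of a Nikishin system. They reduce the
case of a factor common to all the weights to the non-negativity of the tails
of certain signed measures \cite[Theorem 4.1]{CG}. For AT and Nikishin systems
they verify this in special cases: measures with $n+1$ atoms, exterior
Christoffel factors, and logarithmic derivatives in the cone generated by
exterior resolvents \cite[Theorems 4.2--4.4]{CG}. The general case is left
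undecided.

We show that a single theorem governs all these situations. Let
$D(y_1,\ldots,y_n;t)$ be the determinant of the functions \eqref{eq:mop} at
points $y_1<\cdots<y_n$, and suppose that $D\ge0$. Up to a sign, this holds
for Angelesco, AT and Nikishin systems. In differential form
(Corollary~\ref{cor:markov}) our result reads as follows:
\begin{quote}
\emph{If $\partial\log D(y_1,\ldots,y_n;t)/\partial t$ is a non-decreasing
function of $(y_1,\ldots,y_n)$, then every zero of $P_n$ is a non-decreasing
function of $t$.}
\end{quote}
For one weight this is Markov's rule, and on Angelesco sets it is the rule of
\cite{CG}. It follows from a comparison between two systems,
Theorem~\ref{thm:main}, which involves no derivatives. A common factor always
obeys Markov's rule, and for AT systems it does so strictly
(Theorem~\ref{thm:common}). Theorem~\ref{thm:converse} shows that the
monotonicity hypothesis is necessary for AT systems when $\mu$ is arbitrary,
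and that the sign condition on $D$ cannot be dropped. The two counterexamples
of \cite{CG} turn out to be instances of our theorem, with the direction
reversed.

\begin{eje}
Let $c_1,\ldots,c_m$ be distinct real numbers and take, on the whole line,
$$
\omega_k(x;t)=\exp(-x^4+tx^3+c_kx),\quad k=1,\ldots,m.
$$
These weights form an AT system. Their supports coincide and have no exterior
point, so the positive results of \cite{CG} do not apply. Since $x^3$ is
increasing, Theorem~\ref{thm:common} shows that, for every multi-index, all
the zeros of $P_n$ are strictly increasing functions of $t\in\R$.
\end{eje}

\begin{eje}
Consider the Nikishin system generated by
$$
\mathrm{d}\sigma_j(x)=(x-a_j)^{\alpha_j}(b_j-x)^{\beta_j}\dd x,\quad
x\in[a_j,b_j],\quad \alpha_j,\beta_j>-1,\quad j=1,2,3,
$$
where consecutive intervals are disjoint, and let $n_1\ge n_2\ge n_3$. By
Theorem~\ref{thm:nikishin}, every zero of $P_n$ is non-decreasing in
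$\alpha_1,\beta_2,\alpha_3$ and non-increasing in $\beta_1,\alpha_2,\beta_3$,
whatever the relative position of the intervals.
\end{eje}

Section~\ref{sec:prelim} collects the facts needed about determinants and sign
changes. The comparison theorem is proved in Section~\ref{sec:main}, and
Section~\ref{sec:ext} deals with its converse and with Nikishin systems.

\section{Preliminary results}\label{sec:prelim}

Let $\mu$ be a $\sigma$-finite positive Borel measure concentrated on a Borel
set $X\subset\R$ with at least $n$ points, and let $\PP_r$ be the space of
real polynomials of degree at most $r$. Denote by $X^n_<$ the set of
$\by=(y_1,\ldots,y_n)\in X^n$ with $y_1<\cdots<y_n$. It is ordered
componentwise, and it is closed under the componentwise minimum $\wedge$ and
maximum $\vee$. Monotonicity of functions of $\by$ refers to this order. Put
$V(\by)=\prod_{j<l}(y_l-y_j)$.

A \emph{system} is an $n$-tuple $\bu=(u_1,\ldots,u_n)$ of real Borel functions
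on $X$. We write $U$ for its span and
$$
D(\by)=\det[u_j(y_l)]_{j,l=1}^n,\quad \by\in X^n_<.
$$
The system is \emph{weak Chebyshev} if $D\ge0$ and \emph{Chebyshev} if $D>0$;
continuity is not assumed. The opposite sign is handled by replacing $u_1$
with $-u_1$. In particular, for an AT system the functions \eqref{eq:mop} form
a Chebyshev system.

We call $\bu$ \emph{admissible} for $\mu$ if $(1+|x|^n)u_j\in L^1(\mu)$ for
all $j$ and $Z=\det[\int x^{l-1}u_j\dd\mu]_{j,l=1}^n\ne0$. There is then a
unique monic polynomial $P_n$ of degree $n$ orthogonal to $U$. The formulas of
Andr\'eief and Heine (see \cite[Section 2.3]{K10}) give
\begin{align}\label{eq:heine}
Z=\int_{X^n_<}VD\dd\mu^n,\quad
P_n(x)=\frac1Z\int_{X^n_<}\prod_{l=1}^n(x-y_l)\,V(\by)D(\by)\dd\mu^n(\by).
\end{align}
For a weak Chebyshev system, therefore, $Z\ne0$ just means that $D$ does not
vanish $\mu^n$-almost everywhere. When the zeros of $P_n$ are real, we list
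them with multiplicities as $x_1(\bu)\le\cdots\le x_n(\bu)$. Objects attached
to a second system $\wt\bu$ carry a tilde.

For non-negative functions $F,G$ on $X^n_<$, write $F\preceq G$ if
$$
F(\by)G(\bz)\le F(\by\wedge\bz)G(\by\vee\bz),\quad \by,\bz\in X^n_<.
$$
This is the multivariate likelihood ratio order of \cite{H74,KR80}. Two such
relations may be multiplied together. A non-negative function $\Psi$ satisfies
$1\preceq\Psi$ if it is non-decreasing, and $\Psi\preceq1$ if it is
non-increasing. If $F,G>0$ and $F\preceq G$, the choice $\bz\le\by$ shows that
$G/F$ is non-decreasing.

We shall use the four functions theorem of Ahlswede and Daykin \cite{AD78}, in
the form of \cite[Theorem 2.1]{KR80}: \emph{if $\lambda$ is a product of
$\sigma$-finite measures on $\R^N$, and $f_1,\ldots,f_4$ are non-negative
Borel functions with
$f_1(\by)f_2(\by')\le f_3(\by\wedge\by')f_4(\by\vee\by')$ for all $\by,\by'$,
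then $\int f_1\dd\lambda\int f_2\dd\lambda\le\int f_3\dd\lambda\int
f_4\dd\lambda$.} It has the following standard consequence.

\begin{prop}\label{prop:kernel}
Let $K\ge0$ be a Borel function on $X^n_<\times Y^N_<$, let $\tau$ be a
$\sigma$-finite measure on $Y$, and put
$KF(\bx)=\int_{Y^N_<}K(\bx,\by)F(\by)\dd\tau^N(\by)$. Let $F\preceq G$ be Borel
functions for which $KF$ and $KG$ are finite. If
\begin{align}\label{eq:plus}
K(\bx,\by)K(\bx',\by')\le
K(\bx\wedge\bx',\by\wedge\by')K(\bx\vee\bx',\by\vee\by')
\end{align}
for all arguments, then $KF\preceq KG$. If instead
\begin{align}\label{eq:minus}
K(\bx,\by)K(\bx',\by')\le
K(\bx\vee\bx',\by\wedge\by')K(\bx\wedge\bx',\by\vee\by'),
\end{align}
then $KG\preceq KF$.
\end{prop}
\begin{proof}
In the first case, apply the four functions theorem to $K(\bx,\cdot)F$,
$K(\bx',\cdot)G$, $K(\bx\wedge\bx',\cdot)F$ and $K(\bx\vee\bx',\cdot)G$,
extended by zero outside $Y^N_<$. In the second, exchange $\bx\wedge\bx'$ and
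$\bx\vee\bx'$.
\end{proof}

Both conditions are stable under products, and they can be checked factor by
factor. A log-concave function of $x_l-x_j$ or of $y_l-y_j$ satisfies both. A
function of $x_j-y_l$ satisfies \eqref{eq:plus} if it is log-concave and
\eqref{eq:minus} if it is log-convex. Indeed, in each case the inequality is
either an identity or compares two nested pairs of arguments with the same
sum. For $\varepsilon>0$, Cauchy's determinant formula in the variables
$e^{2x_j/\varepsilon}$, $e^{2y_l/\varepsilon}$ gives
\begin{align}\label{eq:sech}
\det\Bigl[\sech\frac{x_j-y_l}{\varepsilon}\Bigr]_{j,l=1}^n
=\prod_{j<l}\sinh\frac{x_l-x_j}{\varepsilon}\sinh\frac{y_l-y_j}{\varepsilon}
\;\prod_{j,l}\sech\frac{x_j-y_l}{\varepsilon}.
\end{align}
This kernel is positive on $\R^n_<\times\R^n_<$. It satisfies \eqref{eq:plus},
because $\sinh$ is log-concave on $(0,\infty)$ and $\sech$ is log-concave on
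$\R$.

The next inequality is of a known type (see \cite{Sk04}); we include a proof.

\begin{prop}\label{prop:lattice}
Every weak Chebyshev system satisfies $D\preceq D$. Consequently
$D\preceq\Psi D$ whenever $\Psi$ is non-negative and non-decreasing on the set
$\{D>0\}$.
\end{prop}
\begin{proof}
Fix $\by,\bz$ with $D(\by)D(\bz)>0$, and let $Y$ be the finite set of their
coordinates. The functions $\sum_{s\in Y}\sech((x-s)/\varepsilon)u_j(s)$ tend
to $u_j$ on $Y$ as $\varepsilon\downarrow0$. By \eqref{eq:sech} and the
Cauchy--Binet formula they form a Chebyshev system. So we may assume that
$D>0$ on $Y^n_<$.

Raising the coordinates of $\by\wedge\bz$ one at a time, from the last to the
first, we obtain chains $\by^0,\ldots,\by^a=\by$ and $\bz^0,\ldots,\bz^b=\bz$
in $Y^n_<$. The two chains start at $\by\wedge\bz$ and alter disjoint sets of
coordinates. Put $d_{p,q}=D(\by^p\vee\bz^q)$. The four points that occur in
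$d_{p,q}$, $d_{p+1,q}$, $d_{p,q+1}$, $d_{p+1,q+1}$ share a set $J$ of $n-2$
coordinates. Of the other two coordinates, one takes values $s_1<s_2$ and the
other takes values $s_3<s_4$, where $s_2<s_3$. Write $[jl]$ for the value of
$D$ at the increasing arrangement of $J\cup\{s_j,s_l\}$. The three-term
Pl\"ucker relation gives
$$
d_{p,q}d_{p+1,q+1}=[13][24]=[12][34]+[14][23]\ge d_{p+1,q}d_{p,q+1}.
$$
The product over $p$ and $q$ is $d_{0,0}d_{a,b}\ge d_{a,0}d_{0,b}$, which is
the first assertion. It implies that $D(\by\vee\bz)>0$, so
$\Psi(\bz)\le\Psi(\by\vee\bz)$ and the second assertion follows.
\end{proof}

A function $f$ has \emph{at most $N$ sign changes} on an interval $\Delta$ if
$\Delta$ is a union of at most $N+1$ disjoint intervals, possibly reduced to
points, on each of which $f\ge0$ or $f\le0$. Otherwise it has at least $N+1$.
We need the classical oscillation property in this form.

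\begin{prop}\label{prop:signs}
Let $\bu$ be a Chebyshev system and let $\mu$ be concentrated on an interval
$\Delta$. If a Borel function $f$ on $\Delta$ is orthogonal to $U$ and does
not vanish $\mu$-almost everywhere, then it has at least $n$ sign changes on
$\Delta$.
\end{prop}
\begin{proof}
Put $\mathrm{d}\lambda=|f|\dd\mu$. If $\lambda$ had fewer than $n$ support
points, orthogonality would be a nontrivial linear relation among fewer than
$n$ of the vectors $\bu(y)$, $y\in X$, contrary to $D>0$. Suppose now that $f$
has at most $n-1$ sign changes. Discarding null intervals and subdividing the
others, we find consecutive intervals $E_1,\ldots,E_n$ of positive
$\lambda$-measure which together carry $\lambda$, and on each of which $f$ has
one sign. The matrix $[\int_{E_l}u_j\dd\lambda]$ has determinant
$\int_{E_1\times\cdots\times E_n}D\dd\lambda^n>0$. By orthogonality, however,
a signed sum of its columns is zero.
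\end{proof}

Let $\bu$ be an admissible Chebyshev system and let $\#\supp\mu\ge n+1$. By
Proposition~\ref{prop:signs}, $P_n$ has $n$ simple zeros $x_i=x_i(\bu)$, all
interior to the convex hull of $\supp\mu$. Following
\cite[Section 4]{CG}, we introduce the unique $\cK_i\in U$ such that
\begin{align}\label{eq:dual}
\int q\,\cK_i\dd\mu=q(x_i),\quad q\in\PP_n,
\end{align}
and the finite signed measure
$$
\mathrm{d}\Sigma_i=\frac{P_n\cK_i}{P_n'(x_i)}\dd\mu,\quad \Sigma_i(\R)=0.
$$
Since $Z\ne0$, the identities \eqref{eq:dual} for $q\in\PP_{n-1}$ determine
$\cK_i$; for $q=P_n$ both sides vanish.

\section{Main results}\label{sec:main}

The proof has three stages. We first show that the tails of $\Sigma_i$ are
positive, which settles the case of a common factor. We then show that,
for analytic systems, each zero perceives a general deformation as a common
factor, although the factor depends on the zero. Smoothing gives the general
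theorem.

The first lemma proves the tail condition of \cite{CG}. Counting sign changes
along a pencil of functions is a familiar way of proving interlacing (see
\cite{PZ79}). Here the members of the pencil have a jump, and its effect is
removed by summing the counts along an arithmetic progression.

\begin{lemma}\label{lem:tails}
Let $\bu$ be an admissible Chebyshev system and let $\#\supp\mu\ge n+1$. If
$H$ is $(y,\infty)$ or $[y,\infty)$, and both $H$ and $\R\setminus H$ have
positive $\mu$-measure, then $\Sigma_i(H)>0$ for $i=1,\ldots,n$.
\end{lemma}
\begin{proof}
Put $T_i=\Sigma_i(H)$. Since $Z\ne0$, there is a unique $r\in\PP_{n-1}$ such
that $r+\mathbf 1_HP_n$ is orthogonal to $U$. Testing against $\cK_i$ gives
$r(x_i)=-T_iP_n'(x_i)$, and so
$$
g(x):=-\frac{r(x)}{P_n(x)}=\sum_{i=1}^n\frac{T_i}{x-x_i}.
$$
For every real $c$, the function $f_c=r+(c+\mathbf 1_H)P_n$ is orthogonal to
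$U$.

We note first that $r\ne0$. Otherwise $\mathbf 1_HP_n$ and
$\mathbf 1_{\R\setminus H}P_n$ are both orthogonal to $U$. One of them does
not vanish almost everywhere. It has $n$ sign changes, so all the zeros of
$P_n$ are interior to the corresponding half-line. The other then has no sign
change and does not vanish almost everywhere, contrary to
Proposition~\ref{prop:signs}.

Let $d\ge1$ be the number of poles of $g$, and let $B$ be the monic polynomial
of degree $d$ that vanishes at them. Write $P_n=AB$ and $r=AC$. Then
$\deg A=n-d$, $\deg C<d$, and $C$ has no zero in common with $B$. Moreover,
$$
f_c=AF_c,\quad F_c=C+(c+\mathbf 1_H)B=-Bh_c,\quad h_c=g-\mathbf 1_H-c.
$$
The function $F_c$ neither vanishes nor changes sign at a pole of $g$. There
is at most one $c$ for which $f_c=0$ almost everywhere. For any other $c$,
Proposition~\ref{prop:signs} shows that
\begin{align}\label{eq:dsigns}
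F_c\text{ has at least $d$ sign changes on every interval carrying }\mu.
\end{align}
Call $c$ \emph{generic} if every $c'\in c+\mathbb Z$ is nonzero, differs from
that exceptional value, and satisfies $C(y)+c'B(y)\ne0$. All but countably
many real numbers are generic.

\emph{Step 1: the nonzero $T_i$ have the same sign.} For generic $c$, let
$L(c)$, $R(c)$ and $\kappa(c)$ be the numbers of zeros of $C+cB$, with
multiplicities, in $(-\infty,y)$, in $(y,\infty)$ and off the real line,
respectively. Their sum is $d$, and $\kappa(c)$ is even. Put $e(c)=1$ if
$C+cB$ and $C+(c+1)B$ have opposite signs at $y$, and $e(c)=0$ otherwise. By
\eqref{eq:dsigns}, $d\le L(c)+R(c+1)+e(c)$, that is,
$$
0\le\kappa(c)\le R(c+1)-R(c)+e(c).
$$
Adding these inequalities at $c+l$, for the integers $|l|\le M$, we obtain
\begin{align}\label{eq:telescope}
\kappa(c)\le R(c+M+1)-R(c-M)+\sum_{|l|\le M}e(c+l).
\end{align}
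As $|c'|\to\infty$, the zeros of $C+c'B$ tend to those of $B$, which are real
and simple; so they are eventually real. Take $M$ large. If $B(y)\ne0$, the
two values of $R$ in \eqref{eq:telescope} are equal, and the sum is at most
$1$ because $C(y)+c'B(y)$ is an affine function of $c'$. If $B(y)=0$, the sum
is zero and the two values of $R$ differ by at most $1$. In either case
$\kappa(c)\le1$, and by parity $\kappa(c)=0$.

Thus $g$ takes no generic value in the open upper half-plane. Being an open
map, it takes no real value there, so $\operatorname{Im}g$ has constant sign
in that half-plane. If $T_i\ne0$, then
$\operatorname{Im}g(x_i+\mathrm{i}\eta)\sim-T_i/\eta$ as $\eta\downarrow0$.
This proves the claim.

\emph{Step 2: $T_i\ge0$ for all $i$.} Suppose first that the convex hull of
$\supp\mu$ is a bounded interval $[a,b]$, so that $a\notin H$ and $b\in H$.
Assume that the nonzero $T_i$ are negative. Then $g'>0$ off the poles and
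$g(a)>0>g(b)$. The interval $(g(b)-1,g(a))$ has length greater than $1$,
whereas the values of $c$ with $e(c)=1$ lie in an interval of length $1$.
Hence there is a generic $c$ with
$$
e(c)=0,\quad h_c(a)>0>h_c(b).
$$
The poles divide $[a,b]$ into $d+1$ intervals. On each of them $h_c$ is
increasing, except for a possible jump at $y$, across which it keeps its sign
because $e(c)=0$. So $h_c$ changes sign at most once in each interval, and
only from negative to positive. This cannot occur in the first interval or in
the last. Hence $F_c$ has at most $d-1$ sign changes on $[a,b]$, contrary to
\eqref{eq:dsigns}.

For unbounded support, apply this to the restriction of $\mu$ to $[-M,M]$,
which satisfies the hypotheses for large $M$. The polynomials $P_n$ and $r$
of the restriction converge to those of $\mu$ as $M\to\infty$, and therefore
so do the numbers $T_i$.

\emph{Step 3: $T_i\ne0$.} We now know that $g'<0$ off the poles. For every
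real $c$, the function $h_c$ is therefore strictly decreasing on each of the
$d+1$ intervals into which the poles divide $\R$. So $F_c$ has at most $d+1$
zeros and at most $d+1$ sign changes. Suppose that $T_i=0$, and choose $c$
with $h_c(x_i)=0$. Then $A$ and $F_c$ both vanish and both change sign at
$x_i$. Consequently $f_c=AF_c$ has at most $n$ distinct zeros, and at most
$$
(n-d)+(d+1)-2=n-1
$$
sign changes. Since $\#\supp\mu\ge n+1$, it does not vanish almost everywhere.
This contradicts Proposition~\ref{prop:signs}.
\end{proof}

\begin{theorem}\label{thm:common}
Let $\bu$ be a Chebyshev system, let $\psi:X\to(0,\infty)$ be non-decreasing,
and assume that $\bu$ and $\psi\bu$ are admissible for a measure $\mu$ with
$\#\supp\mu\ge n+1$. Then
$$
x_i(\bu)\le x_i(\psi\bu),\quad i=1,\ldots,n.
$$
All these inequalities are strict unless $\psi$ is constant $\mu$-almost
everywhere.
\end{theorem}
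\begin{proof}
Put $\phi=\log\psi$, and consider $\bu$ with the measures
$\mathrm{d}\mu_t=\psi^t\dd\mu$, $0\le t\le1$. We have $\psi^t\le1+\psi$, and
$\psi^t|\phi|/(1+\psi)$ is bounded for $t$ in a compact subset of $(0,1)$.
The moments, and hence the coefficients and the simple zeros $x_i(t)$ of
$P_n(x;t)$, are thus continuous on $[0,1]$ and $C^1$ on $(0,1)$.

Differentiation of the orthogonality conditions shows that
$\partial P_n/\partial t+\phi P_n$ is orthogonal to $U$ in the measure
$\mu_t$. Testing against $\cK_i$, formed with $\mu_t$, gives the variation
identity of \cite[Theorem 4.1]{CG}, and Fubini's theorem together with
$\Sigma_i(\R)=0$ turns it into an integral of tails:
$$
\frac{\mathrm{d}x_i}{\mathrm{d}t}(t)=\int\phi\dd\Sigma_i
=\int_{-\infty}^{\infty}\Sigma_i(\{\phi>s\})\dd s.
$$
Each set $\{\phi>s\}$ is empty, or is $X$, or is the trace on $X$ of a right
half-line. By Lemma~\ref{lem:tails}, the last integrand is positive if this
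set and its complement both have positive measure; otherwise it is zero. If
$\phi$ is not constant almost everywhere, the first alternative holds on an
interval of values of $s$.
\end{proof}

In the next two lemmas, $X=[a,b]$ and $\mu$ is Lebesgue measure. A system is
called \emph{analytic} if its members are real analytic on a neighbourhood of
$[a,b]$.

\begin{lemma}\label{lem:index}
Let $\bu$ be an analytic Chebyshev system.
\begin{enumerate}
\item[(i)] Let $z\in\R$ and $0\ne v\in U$. Then $(x-z)v$ is orthogonal to
$\PP_{n-1}$ if and only if, for some $i$, $z=x_i$ and $v$ is a multiple of
$\cK_i$.
\item[(ii)] The function $\cK_i$ has exactly $n-1$ zeros in $[a,b]$. Of these,
$i-1$ lie in $(a,x_i)$ and $n-i$ lie in $(x_i,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Sufficiency follows from \eqref{eq:dual}. Conversely, the orthogonality
gives $\int qv\dd x=q(z)\int v\dd x$ for $q\in\PP_n$. Here $\int v\dd x\ne0$,
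since $Z\ne0$. Taking $q=P_n$, we find that $z=x_i$ for some $i$, and then
$v/\int v\dd x$ satisfies \eqref{eq:dual}.

(ii) By (i) and Proposition~\ref{prop:signs}, applied to the monomials,
$(x-x_i)\cK_i$ changes sign at $n$ or more points of $(a,b)$. A nonzero
element of $U$ has at most $n-1$ zeros. So $\cK_i$ has exactly $n-1$ zeros,
all of which are interior sign changes different from $x_i$.

Let the system now vary continuously, in the uniform norm, among analytic
Chebyshev systems. Then $x_i$ and $\cK_i$ vary continuously. So do the zeros
of $\cK_i$, because sign changes persist under small perturbations and there
are no other zeros. As they never meet $x_i$, the number of them to the left
of $x_i$ is constant.

The Wronskian of $u_1,\ldots,u_n$ does not vanish identically, so it is
nonzero at some $c\in(a,b)$. Hence $U$ has a basis with
$v_j(x)=(x-c)^{j-1}+O((x-c)^n)$. For $0<\theta\le1$, the functions
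$$
\theta^{1-j}v_j\bigl(c+\theta(x-c)\bigr),\quad j=1,\ldots,n,
$$
form, up to sign, an analytic Chebyshev system on $[a,b]$. They tend uniformly
to $(x-c)^{j-1}$ as $\theta\downarrow0$. It therefore suffices to consider
$U=\PP_{n-1}$. In that case (i) shows that $\cK_i$ is a multiple of
$P_n(x)/(x-x_i)$, and the assertion is clear.
\end{proof}

\begin{lemma}\label{lem:analytic}
If $\bu$ and $\wt\bu$ are analytic Chebyshev systems and $\wt D/D$ is
non-decreasing, then $x_i(\bu)\le x_i(\wt\bu)$ for $i=1,\ldots,n$.
\end{lemma}
\begin{proof}
Fix $i$, put $z=x_i(\wt\bu)$, and let $z_1<\cdots<z_{n-1}$ be the zeros of
$\wt\cK_i$. Define
$$
v(x)=\det[\bu(z_1),\ldots,\bu(z_{n-1}),\bu(x)]\in U,
$$
and define $\wt v\in\wt U$ in the same way from $\wt\bu$, with the same
points. The elements of $\wt U$ that vanish at these points form a
one-dimensional space, so $\wt v$ is a nonzero multiple of $\wt\cK_i$.

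For $x\notin\{z_1,\ldots,z_{n-1}\}$, the quotient $\psi(x)=\wt v(x)/v(x)$ is
the value of $\wt D/D$ at the increasing arrangement of
$z_1,\ldots,z_{n-1},x$. This arrangement is a non-decreasing function of $x$.
Thus $\psi$ is non-decreasing and lies between $\psi(a)>0$ and $\psi(b)$. Its
singularities are therefore removable, and $\psi\bu$ is an analytic Chebyshev
system.

The function $\wt v=\psi v$ belongs to the span of $\psi\bu$, and
$(x-z)\wt v$ is orthogonal to $\PP_{n-1}$. By Lemma~\ref{lem:index} for
$\psi\bu$, there is an index $j$ such that $z=x_j(\psi\bu)$ and $\wt v$ has
$j-1$ zeros to the left of $z$. By the same lemma for $\wt\bu$, this number is
$i-1$. Hence $j=i$, and Theorem~\ref{thm:common} gives
$x_i(\wt\bu)=x_i(\psi\bu)\ge x_i(\bu)$.
\end{proof}

We return to arbitrary $X$ and $\mu$. Smoothing by a totally positive kernel
is a standard device in the theory of Chebyshev systems (see \cite{KS66}).
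What we need in addition is that it preserves the relation $\preceq$.

\begin{theorem}\label{thm:main}
Let $\bu$ and $\wt\bu$ be weak Chebyshev systems of $n$ functions on $X$, both
admissible for $\mu$. Then $P_n$ and $\wt P_n$ have only real zeros. If
$D\preceq\wt D$, then
$$
x_i(\bu)\le x_i(\wt\bu),\quad i=1,\ldots,n.
$$
In particular, this holds if $\wt D=\Psi D$, where $\Psi$ is non-negative and
non-decreasing on $\{D>0\}$.
\end{theorem}
\begin{proof}
The coefficients of $P_n$ are continuous functions of the moments
$\int x^ru_j\dd\mu$, $0\le r\le n$, as long as $Z\ne0$. Reality of the zeros
and the asserted inequalities pass to limits of monic polynomials of degree
$n$. By restricting $\mu$ to $[-M,M]$ and letting $M\to\infty$, we may thus
assume that $\supp\mu$ is a compact subset of an interval $(a,b)$.

For $\varepsilon>0$, put
$$
u_j^\varepsilon(x)=\frac1{\pi\varepsilon}
\int\sech\Bigl(\frac{x-y}{\varepsilon}\Bigr)u_j(y)\dd\mu(y),
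$$
and define $\wt u_j^{\,\varepsilon}$ likewise. These functions are real
analytic on $\R$. By Andr\'eief's identity, the determinants of the two new
systems are $(\pi\varepsilon)^{-n}KD$ and $(\pi\varepsilon)^{-n}K\wt D$, where
$K$ is the kernel \eqref{eq:sech} and the integration is with respect to
$\mu^n$. Both are positive, since neither $D$ nor $\wt D$ vanishes almost
everywhere. So the new systems are analytic Chebyshev systems on $[a,b]$, and
their polynomials for Lebesgue measure on $[a,b]$ have real zeros.

If $D\preceq\wt D$, Proposition~\ref{prop:kernel} gives $KD\preceq K\wt D$, so
$K\wt D/KD$ is non-decreasing. By Lemma~\ref{lem:analytic},
$x_i(\bu^\varepsilon)\le x_i(\wt\bu^\varepsilon)$.

Finally, $(\pi\varepsilon)^{-1}\sech(x/\varepsilon)$ is an approximate
identity and $\supp\mu$ is interior to $[a,b]$. Hence
$$
\lim_{\varepsilon\downarrow0}\int_a^bx^ru_j^\varepsilon(x)\dd x
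=\int y^ru_j(y)\dd\mu(y),\quad 0\le r\le n,
$$
and similarly for $\wt\bu$. Letting $\varepsilon\downarrow0$ proves the first
two assertions. The last follows from Proposition~\ref{prop:lattice}.
\end{proof}

\begin{cor}\label{cor:markov}
Let $I$ be an open interval, and let $\bu(\cdot\,;t)$, $t\in I$, be weak
Chebyshev systems admissible for $\mu$. Assume that the set
$S=\{\by:D(\by;t)>0\}$ does not depend on $t$, and that $D(\by;t)$ is
differentiable in $t$. If
$$
\by\longmapsto\frac{1}{D(\by;t)}\frac{\partial D}{\partial t}(\by;t)
$$
is non-decreasing (respectively, non-increasing) on $S$ for each $t$, then
every zero of $P_n(x;t)$ is a non-decreasing (respectively, non-increasing)
function of $t$.
\end{cor}
\begin{proof}
In the first case, $D(\bz;t)/D(\by;t)$ is non-decreasing in $t$ whenever
$\by\le\bz$ in $S$. So $D(\cdot\,;t')/D(\cdot\,;t)$ is non-decreasing on $S$
for $t<t'$, and Theorem~\ref{thm:main} applies. In the second case, replace
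$t$ by $-t$.
\end{proof}

The next corollary allows an entire AT system on each interval of an Angelesco
set.

\begin{cor}\label{cor:blocks}
Let $\Delta_1,\ldots,\Delta_m$ be disjoint intervals, numbered from left to
right. On each $\Delta_k$, let $\bu^{(k)}$ be a Chebyshev system of $n_k$
functions, and let $\omega_k,\wt\omega_k\ge0$ be Borel functions such that
\begin{align}\label{eq:ratio}
\omega_k(y)\wt\omega_k(x)\le\omega_k(x)\wt\omega_k(y),\quad
x<y,\quad x,y\in\Delta_k.
\end{align}
Extend these functions by zero to $X=\Delta_1\cup\cdots\cup\Delta_m$. If
$$
\bu=(\omega_1\bu^{(1)},\ldots,\omega_m\bu^{(m)}),\quad
\wt\bu=(\wt\omega_1\bu^{(1)},\ldots,\wt\omega_m\bu^{(m)})
$$
are admissible for $\mu$, then $x_i(\bu)\le x_i(\wt\bu)$ for all $i$.
\end{cor}
\begin{proof}
The determinant $D_0$ of $(\bu^{(1)},\ldots,\bu^{(m)})$ vanishes unless
exactly $n_k$ coordinates lie in each $\Delta_k$. In that case its matrix is
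block diagonal and $D_0>0$. Thus $D_0\preceq D_0$ by
Proposition~\ref{prop:lattice}. On $\{D_0>0\}$ each coordinate stays in one
fixed interval, and $D$ and $\wt D$ are obtained from $D_0$ by inserting one
weight for each coordinate. Applying \eqref{eq:ratio} coordinate by coordinate
gives $D\preceq\wt D$.
\end{proof}

\begin{remark}
For positive weights, \eqref{eq:ratio} says that $\wt\omega_k/\omega_k$ is
non-decreasing; it also permits the endpoints of the supports to move to the
right within $\Delta_k$. The choice $\bu^{(k)}=(1,x,\ldots,x^{n_k-1})$ gives
the Angelesco theorem \cite[Theorem 3.2]{CG}, including finite supports and
with no differentiability assumption. The formulation given there, through
functions that represent the derivatives of the moments, follows as well.
Indeed, multiply one weight by $\exp(s\mathbf 1_{(y,\infty)})$ and
differentiate at $s=0$. This yields the separate tail inequalities which, by
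\cite[Theorem 4.1]{CG}, imply that formulation.
\end{remark}

\section{Extensions and limitations}\label{sec:ext}

\subsection{Necessity of the hypotheses}

Both hypotheses of Theorem~\ref{thm:main} can be tested on measures with $n+1$
atoms.

\begin{theorem}\label{thm:converse}
\textup{(i)} For two Chebyshev systems $\bu,\wt\bu$ on $X$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $\wt D/D$ is non-decreasing;
\item[(b)] $x_i(\bu)\le x_i(\wt\bu)$ for all $i$ and every measure for which
both systems are admissible;
\item[(c)] $\sum_ix_i(\bu)\le\sum_ix_i(\wt\bu)$ for every finite measure on
$X$ that consists of $n+1$ atoms.
\end{enumerate}

\textup{(ii)} Let $\bu$ be a system whose determinant takes both signs on
$X^n_<$. Then there are a measure with $n+1$ atoms and a positive
non-decreasing function $\psi$ such that $\bu$ and $\psi\bu$ are admissible,
both polynomials have real simple zeros, and $x_i(\psi\bu)<x_i(\bu)$ for some
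$i$.
\end{theorem}
\begin{proof}
Let $J\subset X$ have $n-1$ points, and let $s<s'$ be two further points of
$X$. Let $\by$ and $\by'$ be the increasing arrangements of $J\cup\{s\}$ and
$J\cup\{s'\}$, and put $\alpha=V(\by)D(\by)$ and $\beta=V(\by')D(\by')$. For
$\lambda>0$ with $\alpha+\lambda\beta\ne0$, consider
$$
\mu_M=M\sum_{z\in J}\delta_z+\delta_s+\lambda\delta_{s'}.
$$
In \eqref{eq:heine}, the terms corresponding to $\by$ and $\by'$ carry the
factor $M^{n-1}$, and all others carry $M^{n-2}$. So $\bu$ is admissible for
large $M$, and
\begin{align}\label{eq:limit}
\lim_{M\to\infty}P_n(x)=(x-\xi(\lambda))\prod_{z\in J}(x-z),\quad
\xi(\lambda)=s+(s'-s)\frac{\lambda\beta}{\alpha+\lambda\beta}.
\end{align}

(i) Theorem~\ref{thm:main} shows that (a) implies (b), and (b) clearly implies
(c). Under (c), formula \eqref{eq:limit} gives $\xi(1)\le\wt\xi(1)$. Hence
$\beta/\alpha\le\wt\beta/\wt\alpha$, that is,
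$(\wt D/D)(\by)\le(\wt D/D)(\by')$. Any two comparable points of $X^n_<$ are
joined by an increasing chain that changes one coordinate at a time, so (a)
follows.

(ii) The $n$-point sets on which $D\ne0$ index the bases of $\R^n$ among the
vectors $\bu(y)$. By the exchange lemma, any two of them are joined by a chain
of such sets in which one point is replaced at each step. We can therefore
choose $J,s,s'$ with $\alpha\beta<0$. For small $\lambda$ we then have
$\xi(2\lambda)<\xi(\lambda)$, and both numbers are close to $s$, hence outside
$J$. Take $\psi=1+\mathbf 1_{[s',\infty)}$. Its values on $J$ cancel in the
limit, so passing to $\psi\bu$ replaces $\xi(\lambda)$ by $\xi(2\lambda)$ in
\eqref{eq:limit}. For large $M$, both polynomials have real simple zeros, and
the sum of the zeros is smaller for $\psi\bu$.
\end{proof}

Thus, for a differentiable family of Chebyshev systems, the condition of
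Corollary~\ref{cor:markov} characterises the deformations under which the
zeros are monotone for every underlying measure. It also applies when the
weights are deformed independently.

\begin{eje}
The AT counterexample \cite[Example 4.1]{CG} has multi-index $(1,1)$ and
weights
$$
\omega_1(x;t)=x^{6/5}e^{tx^2},\quad \omega_2(x)=x^{5/4},\quad 0<x<1,\quad
|t|<1/40.
$$
It is computed there that both zeros have negative derivative at $t=0$,
although each weight satisfies Markov's condition. Put
$\rho=\omega_1/\omega_2$, so that $\rho'/\rho=-(1-40tx^2)/(20x)<0$. Then
$D=\omega_2(y_1)\omega_2(y_2)(\rho(y_1)-\rho(y_2))>0$, and
$$
\frac1D\frac{\partial D}{\partial t}
=\frac{\int_{y_1}^{y_2}G|\rho'|\dd x}{\int_{y_1}^{y_2}|\rho'|\dd x},\quad
G=\frac{(x^2\rho)'}{\rho'}=x^2-\frac{40x^2}{1-40tx^2}.
$$
Since $0<1-40tx^2<2$, the function $G$ is decreasing in $x$. Its weighted mean
over $[y_1,y_2]$ therefore decreases in each endpoint. By
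Corollary~\ref{cor:markov}, both zeros are non-increasing on the whole range
$|t|<1/40$.
\end{eje}

\subsection{Nikishin systems}

For $j=1,\ldots,m$, let $\sigma_j$ be a finite positive measure whose support
is an infinite subset of a compact interval $\Delta_j$, with
$\Delta_j\cap\Delta_{j+1}=\varnothing$. Put
$\widehat\tau(x)=\int(x-y)^{-1}\dd\tau(y)$ and
$$
\widehat s_{j+1,j}=1,\quad
\mathrm{d}s_{j,k}=\widehat s_{j+1,k}\dd\sigma_j,\quad j\le k\le m.
$$
The Nikishin system generated by the $\sigma_j$ is $(s_{1,1},\ldots,s_{1,m})$.
Fix a multi-index, put $N_j=n_j+\cdots+n_m$, and let $\bu^{(j)}$ be the system
on $\Delta_j$ formed by the $N_j$ functions
$$
x^l\,\widehat s_{j+1,k}(x),\quad 0\le l<n_k,\quad j\le k\le m.
$$
Fidalgo Prieto and L\'opez Lagomasino \cite[Theorem 1.1]{FL11} proved that,
for every multi-index, a nontrivial linear combination of these functions has
at most $N_j-1$ zeros on $\Delta_j$. By continuity, $\bu^{(j)}$ is a Chebyshev
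system up to sign. Let $D_j>0$ be the absolute value of its determinant. The
type II polynomial $P_n$ is the polynomial of $\bu^{(1)}$ for the measure
$\sigma_1$.

\begin{theorem}\label{thm:nikishin}
Let $\mathrm{d}\wt\sigma_j=\psi_j\dd\sigma_j$ have infinite support, where
$\psi_j:\Delta_j\to[0,\infty)$ is non-decreasing for odd $j$ and
non-increasing for even $j$. Let $j_0\in\{1,\ldots,m\}$ be such that
$\psi_j=1$ for $j>j_0$, and assume that
\begin{align}\label{eq:indices}
n_k\le n_j+1\quad\text{whenever } j<j_0\text{ and } j<k\le m.
\end{align}
Then the zeros of the type II polynomials of the two Nikishin systems satisfy
$x_i\le\wt x_i$ for $i=1,\ldots,n$. If $j_0=1$, there is no restriction on the
multi-index, and the inequalities are strict provided that $\psi_1$ is
positive $\sigma_1$-almost everywhere and is not constant $\sigma_1$-almost
everywhere. Reversing the monotonicity of all the $\psi_j$ reverses the
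inequalities.
\end{theorem}
\begin{proof}
We start from the integral representation of Coussement and Van Assche (see
the section on Nikishin ensembles in \cite{K10}), whose derivation we recall.
Let $j<j_0$, $k>j$ and $l<n_k$. The difference
$$
x^l\,\widehat s_{j+1,k}(x)
-\int\frac{y^l\,\widehat s_{j+2,k}(y)}{x-y}\dd\sigma_{j+1}(y)
$$
is a polynomial of degree less than $l$, and $l\le n_j$ by \eqref{eq:indices}.
Row operations thus replace $\bu^{(j)}$ by $1,x,\ldots,x^{n_j-1}$ together
with the Cauchy transforms of the members of $\bu^{(j+1)}$ with respect to
$\sigma_{j+1}$. Andr\'eief's identity and the Cauchy--Vandermonde determinant
then give
\begin{align}\label{eq:recursion}
D_j=K_jD_{j+1},\quad
K_j(\bx,\by)=\frac{V(\bx)V(\by)}{\prod_{p=1}^{N_j}\prod_{q=1}^{N_{j+1}}|x_p-y_q|},
\end{align}
where the integration in $\by$ is with respect to $\sigma_{j+1}^{N_{j+1}}$.
With $\Psi_j(\by)=\prod_q\psi_j(y_q)$, we have in the same way
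$\wt D_j=K_j(\Psi_{j+1}\wt D_{j+1})$. The differences $x_p-y_q$ all have one
sign, and $1/|x|$ is log-convex on each half-line. Hence $K_j$ satisfies
\eqref{eq:minus}.

We claim that, for $j\le j_0$,
$$
D_j\preceq\Psi_j\wt D_j\quad(j\text{ odd}),\qquad
\Psi_j\wt D_j\preceq D_j\quad(j\text{ even}).
$$
For $j=j_0$ we have $\wt D_j=D_j$, and the claim follows from
Proposition~\ref{prop:lattice} and the monotonicity of $\Psi_j$. Suppose that
it holds for $j+1$. By Proposition~\ref{prop:kernel}, $K_j$ reverses the
relation. Thus $D_j\preceq\wt D_j$ for odd $j$, and $\wt D_j\preceq D_j$ for
even $j$. Multiplying by $1\preceq\Psi_j$ or $\Psi_j\preceq1$, respectively,
completes the induction.

For $j=1$, the claim is the hypothesis of Theorem~\ref{thm:main} for the
systems $\bu^{(1)}$ and $\psi_1\wt\bu^{(1)}$ and the measure $\sigma_1$. This
proves the inequalities, and the reversed case is identical. When $j_0=1$,
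strictness follows from Theorem~\ref{thm:common} on $X=\{\psi_1>0\}$; in the
reversed case that theorem is applied to $\psi_1\bu^{(1)}$ and the factor
$1/\psi_1$.
\end{proof}

\begin{remark}
If $j_0=m$ and the $\psi_j$ are positive, the proof remains valid for finite
supports with $\#\supp\sigma_j\ge N_j$. Indeed, $D_m=V$, and
\eqref{eq:recursion} shows directly that every $D_j$ is positive. This covers
\cite[Example 4.2]{CG}, where an increasing deformation of $\sigma_2$ moves
both zeros to the left. That direction is forced for all such deformations and
all multi-indices with $n_2\le n_1+1$.
\end{remark}

Theorems~\ref{thm:main} and~\ref{thm:converse} give Markov's rule for type II
polynomials whenever the determinant has constant sign, and determine its
exact scope for AT systems. Two limitations remain. We have not decided
whether \eqref{eq:indices} can be removed when a generator other than the
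first is deformed, and strict monotonicity has been proved here only for a
common factor of a Chebyshev system.

\end{document}
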